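\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sch}{\mathcal S}
\newcommand{\XX}{\mathcal X}
\newcommand{\WW}{\mathbf W}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Anisotropic Sobolev spaces and convexity]
{Anisotropic Sobolev spaces and transfer operators:
a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baladi's bound for the essential spectral
radius, on anisotropic Sobolev spaces, of the transfer operator of an
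Anosov diffeomorphism whose stable foliation is $C^\infty$.
For even integer exponents the bound comes from the chain rule.
It extends without loss to all real exponents because the essential
spectral radius is log-convex in the exponents, while the logarithm of
the bound is affine along rays. Smooth weights are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a $C^\infty$ Anosov diffeomorphism of a compact
Riemannian manifold $\XX$ of dimension $d$, with invariant splitting
$E^s\oplus E^u$. A weight $g\in C^\infty(\XX,\complex)$ defines a
transfer operator on distributions,
$$
\LL_g\varphi=g\cdot(\varphi\circ T)\, .
$$
The basic examples are $\LL=\LL_1$ and its dual
$\MM\varphi=|\det DT^{-1}|\cdot(\varphi\circ T^{-1})$.

Fix $1<t<\infty$, write $g^{(n)}=\prod_{k=0}^{n-1}g\circ T^k$, and put
\begin{gather*}
\mu_n=\sup_\XX\|DT^{-n}|_{E^u}\|\, ,\qquad
\nu_n=\sup_\XX\|DT^{n}|_{E^s}\|\, ,\\
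J_n=\sup_\XX\, |g^{(n)}|\,|\det DT^n|^{-1/t}\, .
\end{gather*}
These sequences are submultiplicative, so their $n$-th roots have
limits $\mu$, $\nu$, $J$. By hyperbolicity, $\mu_n$ and $\nu_n$ are
bounded and $\mu,\nu<1$. For $p<0<s$, the rate called
$\rho^{(p,s)}_\infty(T)$ in \cite{Ba} is
$$
\rho^{(p,s)}_\infty(T)=\lim_{n\to\infty}\max(\mu_n^{-p},\nu_n^s)^{1/n}
=\max(\mu^{-p},\nu^s)\, .
$$
When the stable foliation is $C^\infty$, Baladi \cite[Theorem 2.9]{Ba}
showed that the essential spectral radius of $\LL$ on an anisotropic
Sobolev space $W^{p,s-p,t}(\XX)$ satisfies
\begin{equation}\label{goal}
\rho_{ess}(\LL|_{W^{p,s-p,t}(\XX)})\le
\lim_{n\to\infty}\sup_\XX|\det DT^n|^{-1/tn}\cdot\rho^{(p,s)}_\infty(T)\, .
\end{equation}

Her proof uses a symbolic calculus for anisotropic pseudodifferential
operators. The closest later work is by Baladi and Gou\"ezel \cite{BG}.
They obtain multiplication and composition estimates at fractional
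exponents by complex interpolation. They then zoom in until $T^n$ is
almost linear, and reassemble the pieces with a localization principle.
Other scales of spaces, which need no smooth foliation, are treated by
Gou\"ezel and Liverani \cite{GL} (integration along leaves), Baladi and
Tsujii \cite{BT} (dyadic decompositions), and Faure, Roy and Sj\"ostrand
\cite{FRS} (Egorov's theorem).

\medskip

We prove (\ref{goal}) for all $p<0$, $s>0$ and $1<t<\infty$, and for
every $\LL_g$ (Theorem~\ref{main}), from two observations.
If $p$ and $s$ are even integers, only differential operators have to be
moved past $T^n$, and the chain rule does this (Lemma~\ref{even}).
Next, the essential spectral radius is a log-convex function of $(p,s)$
(Lemma~\ref{convex}). Interpolating between \emph{neighbouring} even
points would lose something, since $\log\rho^{(p,s)}_\infty$ is a maximum
of two linear functions. Interpolating between the \emph{origin} and a
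distant even point loses nothing, since this maximum is homogeneous.
This reaches every rational point, and convex functions are continuous.

Thus no dynamical estimate is made at a fractional exponent.
There is no symbolic calculus, dyadic decomposition, linearization or
distortion estimate, and one fixed atlas serves for all iterates.
The results we quote are Mikhlin's multiplier theorem, Rellich's theorem,
the three lines theorem, and Nussbaum's formula.

Theorem~\ref{main} also gives the bound of \cite{Ba} for $\MM$
(Subsection~\ref{dual}). In the appendix it removes two restrictions from
the result of \cite{Ba} on the weight $|\det DT|^{1/t}$.

\smallskip

Two remarks place the argument in context.

\begin{remark}[Borrowed ideas]
Rule (\ref{ruleY}) below is a coordinate form of the splitting of a
derivative into a stable and an almost unstable part, used at integer
orders in \cite[\S 6]{GL}. Our small parameter $h$ is the usual
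semiclassical one, and it plays the role of the zoom in \cite{BG}.
Interpolation from integer orders is used in \cite{BG} and, for expanding
maps, in \cite[Chapter 2]{Book}. Lemma~\ref{convex} combines Stein's
method \cite{St1} with an approximation argument that is standard for
measures of noncompactness \cite{TE}; see \cite{CFM} for essential
spectral radii under real interpolation. What we have not seen elsewhere
is the reduction of (\ref{goal}) to even exponents along rays, together
with the resulting commutator proof.
\end{remark}

\begin{remark}[Scope]
The method passes through arbitrarily large exponents, so it needs the
$C^\infty$ hypotheses of \cite{Ba}. It does not replace \cite{BG} for
finitely or piecewise smooth maps. Nor do we reprove the variants in
which the local rates are averaged \cite[Proposition 2.11]{Ba} or
multiplied pointwise by the Jacobian factor \cite{BG}.
\end{remark}

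\section{Bounding the essential spectral radius}

\subsection{Preliminaries}\label{prel}
Until Subsection~\ref{dual}, the stable foliation is assumed to be
$C^\infty$. Its dimension is $d_s$, and points of $\real^d$ are written
$(x,y)\in\real^{d_s}\times\real^{d-d_s}$. Constants called $C$ never
depend on $n$, nor on the parameter $h$ introduced below.

Write $\|M\|_{ess}$ for the distance from a bounded operator $M$ to the
compact operators. Nussbaum's formula \cite{Nu} states that, for any
equivalent norm on the underlying Banach space,
\begin{equation}\label{nuss}
\rho_{ess}(M)=\lim_{n\to\infty}\|M^n\|_{ess}^{1/n}
=\inf_{n\ge1}\|M^n\|_{ess}^{1/n}\, .
\end{equation}

Take any finite $C^\infty$ atlas $\kappa_i:V_i\to(-1,1)^d$,
$1\le i\le N$, such that $D\kappa_i$ sends $E^s$ to
$\real^{d_s}\times\{0\}$, and any partition of unity
$\psi_i\in C^\infty_c(V_i)$. Pick $\tilde\psi_i\in C_c^\infty(V_i)$ equal
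to $1$ near $\supp\psi_i$. Given $n\ge1$ and $i,j$, set
\begin{equation}\label{Fc}
F=\kappa_j\circ T^n\circ\kappa_i^{-1}\, ,\qquad
c=\bigl(g^{(n)}\cdot\psi_i\cdot(\tilde\psi_j\circ T^n)\bigr)
\circ\kappa_i^{-1}\, .
\end{equation}
The map $F$ is a diffeomorphism from $\kappa_i(V_i\cap T^{-n}V_j)$ onto
its image, and $Z=\supp c$ is a compact subset of its domain.
Since $E^s$ is invariant,
$$
DF=\begin{pmatrix}A&B\\0&G\end{pmatrix}\, .
$$
We claim that, on $Z$,
\begin{equation}\label{blocks}
\begin{gathered}
|A|\le C\nu_n\, ,\qquad |G^{-1}|\le C\mu_n\, ,\qquad |BG^{-1}|\le C\, ,\\
|c|\,|\det DF|^{-1/t}\le CJ_n\, .
\end{gathered}
\end{equation}
On the compact sets $\supp\tilde\psi_i$, the charts change lengths and
volumes by bounded factors. This gives the first and last bounds.
On the same sets, the continuous bundle $E^u$ appears in the charts as a
field of graphs $\{(\sigma v,v)\mid v\in\real^{d-d_s}\}$ with
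$|\sigma|\le C$. If $\sigma$ and $\sigma'$ are the slopes at a point of
$Z$ and at its image, invariance of $E^u$ reads
$DF(\sigma v,v)=(\sigma'Gv,Gv)$. Hence $|v|\le C\mu_n|Gv|$ and
$BG^{-1}=\sigma'-A\sigma G^{-1}$, which proves the other two bounds.

\subsection{The local spaces $W^{p,q,t}(\real^d)$}
For $p,q\in\complex$, let $a_{p,q}^{Op}$ be the Fourier multiplier with
symbol
$$
a_{p,q}(\xi,\eta)=(1+|\xi|^2+|\eta|^2)^{p/2}(1+|\xi|^2)^{q/2}\, .
$$
It is an automorphism of the Schwartz space $\Sch$ and of $\Sch'$.

\begin{definition}
For real $p,q$, the space $W^{p,q,t}(\real^d)$ consists of those
$f\in\Sch'$ with $a_{p,q}^{Op}f\in L^t$. Its norm is
$\|a_{p,q}^{Op}f\|_{L^t}$. Equivalently, it is the completion of $\Sch$
for this norm.
\end{definition}

For $0<h\le1$, introduce the commuting operators
\begin{gather*}
X_k=-ih\partial_{x_k}\, ,\qquad Y_k=-ih\partial_{y_k}\, ,\\
\Lambda=\Bigl(1+\sum X_k^2+\sum Y_k^2\Bigr)^{1/2}\, ,\qquad
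\Lambda_x=\Bigl(1+\sum X_k^2\Bigr)^{1/2}\, ,
\end{gather*}
so that $\Lambda^p\Lambda_x^q=a_{p,q}^{Op}$ when $h=1$.

Mikhlin's theorem \cite[IV.3.2]{St2} says that if
$m\in C^\infty(\real^k)$ satisfies
$|\partial^\alpha m(\zeta)|\le b\,|\zeta|^{-|\alpha|}$ for
$|\alpha|\le k$, then the multiplier $m^{Op}$ has norm at most $C(k,t)b$
on $L^t(\real^k)$. The hypothesis is unchanged when $m$ is replaced by
$m(h\,\cdot)$. Applying the theorem on $\real^d$, and on $\real^{d_s}$
together with Fubini's theorem, we get three facts.

\begin{itemize}
\item[(M1)] If $r,q\ge0$ are even integers, the operators
\begin{gather*}
\Lambda^{-r}X^\alpha Y^\beta\quad(|\alpha|+|\beta|\le r)\, ,\qquad
X^\alpha\Lambda_x^{-q}\quad(|\alpha|\le q)\, ,\\
R=\Lambda_x^q\Bigl(1+\sum X_k^q\Bigr)^{-1}
\end{gather*}
are bounded on $L^t$, uniformly in $h$.
\item[(M2)] For each fixed $h$, $\|\Lambda^p\Lambda_x^qf\|_{L^t}$ is an
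equivalent norm on $W^{p,q,t}(\real^d)$.
\item[(M3)] For real $u,v$, the norm of $a^{Op}_{iu,iv}$ on $L^t$ is at
most $C(1+|u|+|v|)^{2d}$.
\end{itemize}

\subsection{The spaces $W^{p,q,t}(\XX)$ and a matrix operator}
Define continuous maps $\iota:\DD'(\XX)\to(\Sch')^N$ and
$\pi:(\Sch')^N\to\DD'(\XX)$ by
$$
\iota\varphi=\bigl((\psi_i\varphi)\circ\kappa_i^{-1}\bigr)_{i}\, ,\qquad
\pi f=\sum_j\tilde\psi_j\cdot(f_j\circ\kappa_j)\, .
$$
Then $\pi\iota$ is the identity. We give $W^{p,q,t}(\real^d)^N$ the sum
of the norms of the components.

\begin{definition}[\cite{Ba}]
The space $W^{p,q,t}(\XX)$ consists of those $\varphi\in\DD'(\XX)$ with
$\iota\varphi\in W^{p,q,t}(\real^d)^N$. Its norm is $\|\iota\varphi\|$.
\end{definition}

This space is complete, since $\iota$ identifies it with the closed
subspace $\{f\mid\iota\pi f=f\}$. Our proof applies to every choice made
in Subsection~\ref{prel}, so we do not need to know that the space is
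independent of these choices.

It is convenient to use the coordinates $z=(r,s)$, where $r=-p$, and to
set
$$
\WW_z=W^{-r,r+s,t}(\real^d)^N\, ,\qquad K=\iota\LL_g\pi\, .
$$
For $n\ge1$ we have $K^n=\iota\LL_g^n\pi$. This is an $N\times N$ matrix
of operators, whose $(i,j)$ entry is $f\mapsto c\cdot(f\circ F)$ with $c$
and $F$ as in (\ref{Fc}). Whenever $K$ is bounded on $\WW_z$, we write
$$
\rho(z)=\rho_{ess}(K|_{\WW_z})\, .
$$
In that case $\LL_g\pi$ maps $\WW_z$ boundedly to $W^{-r,r+s,t}(\XX)$, by
definition of the norm. Since $\LL_g^{n+1}=(\LL_g\pi)K^n\iota$ for
$n\ge0$, it follows that $\LL_g$ is bounded and, by (\ref{nuss}), that
\begin{equation}\label{reduce}
\rho_{ess}(\LL_g|_{W^{-r,r+s,t}(\XX)})\le\rho(z)\, .
\end{equation}

\subsection{The bound for $\LL_g$}

\begin{theorem}\label{main}
Assume that the $C^\infty$ Anosov diffeomorphism $T$ has a $C^\infty$
stable foliation, and let $g\in C^\infty(\XX,\complex)$. For all $p<0$,
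$s>0$ and $1<t<\infty$, the operator $\LL_g$ is bounded on
$W^{p,s-p,t}(\XX)$, and
$$
\rho_{ess}(\LL_g|_{W^{p,s-p,t}(\XX)})\le J\cdot\max(\mu^{-p},\nu^s)\, .
$$
\end{theorem}

The case $g=1$ is (\ref{goal}). We deduce the theorem from two lemmas,
which are proved in Subsections~\ref{proofeven} and~\ref{proofconvex}.

\begin{lemma}[Even exponents]\label{even}
If $r,s\ge0$ are even integers, then $K$ is bounded on $\WW_{(r,s)}$ and
$\rho(r,s)\le J\max(\mu^r,\nu^s)$.
\end{lemma}

\begin{lemma}[Convexity]\label{convex}
Let $z_0,z_1\in\real^2$, $0<\theta<1$ and
$z_\theta=(1-\theta)z_0+\theta z_1$. If $K$ is bounded on $\WW_{z_0}$ and
on $\WW_{z_1}$, then it is bounded on $\WW_{z_\theta}$, and
$\rho(z_\theta)\le\rho(z_0)^{1-\theta}\rho(z_1)^\theta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} using Lemmas~\ref{even}
and~\ref{convex}]
The convex hull of the even points of Lemma~\ref{even} is $[0,\infty)^2$.
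So $K$ is bounded on $\WW_z$ throughout this quadrant, and $\rho$ is a
finite convex function there. In particular, $\rho$ is continuous on
$(0,\infty)^2$.

If $r,s>0$ are rational, choose an integer $k\ge2$ such that $kr$ and
$ks$ are even integers. The two lemmas give
$$
\rho(r,s)\le\rho(0,0)^{1-1/k}\rho(kr,ks)^{1/k}\le J\max(\mu^r,\nu^s)\, .
$$
By continuity, $\rho(r,s)\le J\max(\mu^r,\nu^s)$ for all real $r,s>0$.
Now apply (\ref{reduce}).
\end{proof}

\subsection{Proof of the bound at even exponents}\label{proofeven}

\begin{proof}[Proof of Lemma~\ref{even}]
Put $q=r+s$, and fix $n$, $i$, $j$. For smooth $u$ supported in $Z$,
write $U_uf=u\cdot(f\circ F)$, so that the $(i,j)$ entry of $K^n$ is
$U_c$. A change of variables shows that the norm of $U_u$ on $L^t$ is at
most $\sup|u|\,|\det DF|^{-1/t}$.

For $b\ge0$, let $[b]$ stand for any operator $U_u$ with
$$
u=u_0+hu_1+\dots+h^mu_m\, ,\qquad |u_0|\le Cb\,|c|\, ,
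$$
where the $u_l$ are smooth, supported in $Z$, and independent of $h$.
Thus $U_c=[1]$, any $[0]$ is also a $[b]$, and (\ref{blocks}) gives
\begin{equation}\label{size}
\|[b]\|_{L^t}\le C\,b\,J_n+C(n)\,h\, .
\end{equation}

With gradients written as rows, the chain rule gives
\begin{align*}
\nabla_x(f\circ F)&=((\nabla_xf)\circ F)\,A\, ,\\
(\nabla_yf)\circ F&=\nabla_y(f\circ F)\,G^{-1}
-((\nabla_xf)\circ F)\,BG^{-1}\, .
\end{align*}
Multiply these identities by $-ihu$ and use the product rule. Every term
in which a derivative falls on a coefficient carries a factor $h$, so it
is a $[0]$. By (\ref{blocks}), we obtain
\begin{align}
X_k\,[b]&=\sum_l[\nu_nb]\,X_l+[0]\, ,\label{ruleX}\\
[b]\,Y_k&=\sum_lY_l\,[\mu_nb]+\sum_l[b]\,X_l+[0]\, .\label{ruleY}
\end{align}

As $r$ is even, $\Lambda^r$ is a polynomial of degree $r$ in the $X_k$
and $Y_k$. Applying (\ref{ruleY}) at most $r$ times to each monomial
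yields
$$
U_c\Lambda^r=\sum_{|\alpha|+|\beta|\le r}
Y^\beta\,[\mu_n^{|\beta|}]\,X^\alpha\, .
$$
Since $\Lambda_x^q=R\,(1+\sum X_k^q)$, it follows that
\begin{equation}\label{conj}
(\Lambda^{-r}\Lambda_x^q)\,U_c\,(\Lambda^{-r}\Lambda_x^q)^{-1}
=R\sum_{|\alpha|+|\beta|\le r}
\Bigl(E_{\alpha\beta}+\sum_kX_k^qE_{\alpha\beta}\Bigr)\, ,
\end{equation}
where
$$
E_{\alpha\beta}=(\Lambda^{-r}Y^\beta)\,[\mu_n^{|\beta|}]\,
(X^\alpha\Lambda_x^{-q})\, .
$$
There are three kinds of terms to estimate on $L^t$.

\smallskip
\emph{The terms $E_{\alpha\beta}$ with $|\beta|=r$.}
By (M1) and (\ref{size}), their norm is at most $C\mu_n^rJ_n+C(n)h$.

\smallskip
\emph{The terms $E_{\alpha\beta}$ with $|\beta|<r$.}
These are compact. Indeed, we may insert after $\Lambda^{-r}Y^\beta$ a
real function $\chi\in C_c^\infty(\real^d)$ equal to $1$ on $[-1,1]^d$.
The adjoint of $\Lambda^{-r}Y^\beta\chi$ is $\chi Y^\beta\Lambda^{-r}$,
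acting on $L^{t'}$ with $1/t+1/t'=1$. By (M1) for $t'$, the operator
$Y^\beta\Lambda^{-r}$ maps $L^{t'}$ boundedly to the ordinary Sobolev
space $W^{1,t'}$. By Rellich's theorem, multiplication by $\chi$ is
compact from $W^{1,t'}$ to $L^{t'}$.

\smallskip
\emph{The terms $X_k^qE_{\alpha\beta}$.}
Split $X_k^q=X_k^{r-|\beta|}X_k^{s+|\beta|}$ and move the second factor
to the right with (\ref{ruleX}):
$$
X_k^qE_{\alpha\beta}=\sum_{|\gamma|\le s+|\beta|}
(\Lambda^{-r}X_k^{r-|\beta|}Y^\beta)\,
[\nu_n^{s+|\beta|}\mu_n^{|\beta|}]\,
(X^{\alpha+\gamma}\Lambda_x^{-q})\, .
$$
Here $|\alpha+\gamma|\le(r-|\beta|)+(s+|\beta|)=q$, so (M1) applies to
both outer factors. As $\mu_n\nu_n\le C$, the norm is at most
$C\nu_n^sJ_n+C(n)h$.

\smallskip
The number of terms depends only on $r$, $s$ and $d$. Hence (\ref{conj})
is bounded on $L^t$, and the case $n=h=1$ shows that $K$ is bounded on
$\WW_{(r,s)}$. Summing over the $N^2$ entries of $K^n$, and using
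(\ref{nuss}) for the norm given by (M2), we get
$$
\rho(r,s)^n\le C\,J_n\max(\mu_n^r,\nu_n^s)+C(n)\,h\, .
$$
The left-hand side does not depend on $h$. Let $h\to0$, take $n$-th
roots, and let $n\to\infty$.
\end{proof}

\subsection{Proof of convexity}\label{proofconvex}

\begin{proof}[Proof of Lemma~\ref{convex}]
For $z=(r,s)\in\complex^2$, let $a_z=a^{Op}_{-r,r+s}$ act componentwise,
so that $a_{z+z'}=a_za_{z'}$. Let $M$ be an operator that is continuous
on both $\Sch^N$ and $(\Sch')^N$. For real $z$, its norm on $\WW_z$ is
$\|M\|_z=\|a_zMa_{-z}\|_{L^t}$. We first show that, if $M$ is bounded on
$\WW_{z_0}$ and $\WW_{z_1}$, then
\begin{equation}\label{three}
\|M\|_{z_\theta}\le C\,\|M\|_{z_0}^{1-\theta}\|M\|_{z_1}^\theta\, ,
\end{equation}
with $C$ independent of $M$.

Take $f,f'\in\Sch^N$. For $w\in\complex$, put $z_w=(1-w)z_0+wz_1$ and
$$
\Phi(w)=e^{(w-\theta)^2}\langle a_{z_w}Ma_{-z_w}f,f'\rangle\, .
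$$
The maps $w\mapsto a_{-z_w}f$ and $w\mapsto a_{z_w}f'$ are holomorphic
with values in $\Sch^N$, and their seminorms grow at most polynomially in
the strip $0\le\operatorname{Re}w\le1$. So $\Phi$ is holomorphic and
bounded in this strip. On the line $w=l+i\tau$, with $l\in\{0,1\}$, we
have $z_w=z_l+i\tau(z_1-z_0)$, and (M3) gives
$$
|\Phi(w)|\le Ce^{-\tau^2}(1+|\tau|)^{4d}\,
\|M\|_{z_l}\|f\|_{L^t}\|f'\|_{L^{t'}}\, .
$$
The three lines theorem bounds $|\Phi(\theta)|$ by the weighted geometric
mean of the suprema of $|\Phi|$ on these two lines. This proves
(\ref{three}). In particular, $K$ is bounded on $\WW_{z_\theta}$.

To pass to essential norms, let $P_\epsilon$ be the multiplier with
symbol $e^{-\epsilon|\zeta|^2}$, where $\zeta=(\xi,\eta)$. It commutes
with $a_z$ and is convolution with a Gaussian of mass one. So on each
$\WW_z$ it has norm at most $1$ and tends strongly to the identity as
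$\epsilon\to0$. Let $z\in\{z_0,z_\theta,z_1\}$. We claim that
\begin{equation}\label{ess}
\begin{gathered}
\|K^n\|_{ess,z}\le\|(1-P_\epsilon)K^n\|_z\, ,\\
\limsup_{\epsilon\to0}\|(1-P_\epsilon)K^n\|_z\le2\|K^n\|_{ess,z}\, .
\end{gathered}
\end{equation}
For the first inequality, note that $P_\epsilon K^n=P_\epsilon\chi K^n$,
with $\chi$ as in Subsection~\ref{proofeven}. In Fourier variables, the
kernel of $a_zP_\epsilon\chi a_{-z}$ is a constant times
$$
a_{-r,r+s}(\zeta)\,e^{-\epsilon|\zeta|^2}\,\hat\chi(\zeta-\zeta')\,
a_{-r,r+s}(\zeta')^{-1}\, ,
$$
which is a Schwartz function on $\real^{2d}$. Its kernel in the original
variables is therefore Schwartz too, so the operator is compact on $L^t$.
Thus $P_\epsilon K^n$ is compact on $\WW_z$. For the second inequality,
use that $\|1-P_\epsilon\|_z\le2$ and that $\|(1-P_\epsilon)S\|_z\to0$
for every compact operator $S$.

Apply (\ref{three}) to $M=(1-P_\epsilon)K^n$ and let $\epsilon\to0$.
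By (\ref{ess}),
$$
\|K^n\|_{ess,z_\theta}\le
2C\,\|K^n\|_{ess,z_0}^{1-\theta}\|K^n\|_{ess,z_1}^\theta\, .
$$
Taking $n$-th roots and using (\ref{nuss}) proves the lemma, and with it
Theorem~\ref{main}.
\end{proof}

\subsection{The bound for $\MM$}\label{dual}
Suppose instead that the unstable foliation of $T$ is $C^\infty$, and let
$W^{p,q,t}(\XX,T^{-1})$ be the space built from this foliation.
We recover \cite[Theorem 2.12]{Ba}.

\begin{corollary}
For all $p<0$, $s>0$ and $1<t<\infty$,
$$
\rho_{ess}(\MM|_{W^{p,s-p,t}(\XX,T^{-1})})\le
\lim_{n\to\infty}\sup_\XX|\det DT^n|^{-(t-1)/tn}\cdot
\rho_\infty^{(-s,-p)}(T)\, .
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $T^{-1}$ with $g=|\det DT^{-1}|$. Inverting
$T$ exchanges $\mu$ and $\nu$, and $J_n$ becomes
$\sup|\det DT^{-n}|^{1-1/t}=\sup|\det DT^n|^{-(t-1)/t}$.
\end{proof}

\appendix
\section{The weight $|\det DT|^{1/t}$}

The next bound appears in \cite[Theorem A.1(1)]{Ba} under the additional
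conditions that $s-p$ is an integer and that $t$ lies below a threshold
depending on $s-p$.

\begin{corollary}
Let the stable foliation of $T$ be $C^\infty$. For all $p<0$, $s>0$ and
$1<t<\infty$, the operator
$\varphi\mapsto|\det DT|^{1/t}\cdot(\varphi\circ T)$ has essential
spectral radius at most $\rho_\infty^{(p,s)}(T)$ on $W^{p,s-p,t}(\XX)$.
\end{corollary}

\begin{proof}
For this weight $J_n=1$ for all $n$, so Theorem~\ref{main} applies with
$J=1$.
\end{proof}

\end{document}
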